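\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,amscd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{A short proof of the locally analytic $\Ext^1$ conjecture for $\GL_2(\Q_p)$\\ in the de Rham non-trianguline case}
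\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce Ding's theorem on Breuil's $\Ext^1$ conjecture for $\GL_2(\Q_p)$ from an elementary splitting lemma. We also give a direct proof of its functorial form.
\end{abstract}

\section{Introduction}\label{secInt}

Fix a finite extension $E$ of $\Q_p$. Write $\cR$ for the Robba ring over $E$, and $G$ for $\GL_2(\Q_p)$. Let $\Delta$ be a de Rham $(\varphi,\Gamma)$-module of rank $2$ over $\cR$ with Hodge--Tate weights $(0,0)$. We assume that $\Delta$ is non-trianguline, in the sense that its Weil--Deligne representation is absolutely irreducible, and we let $\pi_\infty$ be the corresponding supercuspidal representation of $G$. All normalizations are those of \cite{Ding}.

Fix $k\geq 1$. By \cite[Thm.~A]{Ber}, the de Rham $(\varphi,\Gamma)$-modules $D$ with Hodge--Tate weights $(0,k)$ and $p$-adic differential equation $\Delta$ correspond bijectively, through their Hodge filtration, to the lines $\cL(D)$ in the plane $D_{\dR}(\Delta)$. The letter $D$ will always denote such a module. The locally analytic representation attached to $D$ by the $p$-adic local Langlands correspondence is an extension
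\[
0\lra \pi_{\alg}\lra \pi(D)\lra \pi_c\lra 0,\qquad \pi_{\alg}=\Sym^{k-1}E^2\otimes_E\pi_\infty,
\]
whose outer terms depend only on $\Delta$ and $k$. Breuil conjectured the following statement \cite[Conj.~1.1]{Br}, and proved its trianguline counterpart.

\begin{theorem}[Ding \cite{Ding}]\label{thmIntro}
There is a natural isomorphism of $E$-vector spaces
\[
\Ext^1_G(\pi_c,\pi_{\alg})\cong D_{\dR}(\Delta)
\]
under which $E[\pi(D)]$ corresponds to $\cL(D)$ for every $D$.
\end{theorem}

We know of two proofs. Ding shows first that the Breuil--Ding functor $F(\pi_c)$ is representable. Two theorems of \cite{BD} then give a surjection $\cE$ from $\Ext^1_G(\pi_c,\pi_{\alg})$ to an $\Ext^1$ group of $(\varphi,\Gamma)$-modules, and he proves that $\cE$ is injective by following multiplicities of the Kirillov model through a long exact sequence. This also establishes the functorial form of the conjecture \cite[Conj.~5.3.1]{BD}. Su \cite{Su} (see also \cite{QS}) computes the wall-crossing of equivariant line bundles on the Drinfeld tower. His method applies to $\GL_2$ over any $p$-adic field; over $\Q_p$, his representations are related to $\pi(D)$ by the main theorem of \cite{DLB}.

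The proof given here consists of one observation. The operator $u_+=\smat{0&1\\0&0}\in\mathfrak{gl}_2$ is surjective on Colmez's representation $\pi(\Delta,k)$, whereas a power $u_+^n$ kills a given locally algebraic representation $A$. In any extension $P$ of $\pi(\Delta,k)$ by $A$, the subspace $u_+^nP$ is then a $G$-stable complement to $A$ (Lemma~\ref{keyL}). Since $\pi(\Delta,k)$ is an extension of $\pi_c$ by $\pi_{\alg}\otimes_E D_{\dR}(\Delta)$, Theorem~\ref{thmIntro} follows from Schur's lemma. The argument uses four known properties of $\pi(\Delta,k)$, which are also the starting point of \cite{Ding}, and the commutation relations of $\mathfrak{sl}_2$. It needs no functor $F$, no translation functors and no geometry.

We then recover the functorial form, that is, the existence and bijectivity of $\cE$ (Theorem~\ref{thmF}). For this we do not use the two theorems \cite[Thm.~4.1.5, Thm.~5.4.2 (ii)]{BD} mentioned above.

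\begin{remark}
No result of \cite{Ding} is used, but two ideas come from there. The way we prove that $u_+^nP$ is $G$-stable is dual to step (2) in the proof of \cite[Thm.~2.5]{Ding}. The idea of bounding the graph of a map by two copies of the Kirillov model is that of \cite[Lemma~3.1, proof of Thm.~2.1]{Ding}; in Lemma~\ref{countL} it becomes a count in a finite-dimensional vector space. Proving the conjecture by showing that an extension is universal is suggested in \cite[Remark~1.2]{Ding}, and is also the route taken in \cite{Su}.
\end{remark}

\section{Main results}\label{secMain}

We compute $\Hom_G$ and $\Ext^1_G$ in the abelian category of admissible locally analytic representations of $G$ over $E$ \cite{ST}, without fixing a central character. Let $B$ be the upper triangular Borel subgroup, and put $u_-=\smat{0&0\\1&0}$ and $h=\smat{1&0\\0&-1}$. We write $\pi^\vee$ for the strong dual of $\pi$, and $\pi[u]$ for the kernel of an operator $u$ on $\pi$.

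Colmez \cite{Colm} attaches to $\Delta$ admissible representations $\pi(\Delta,i)$ for $i\in\Z$, with $\pi(\Delta,0)=\pi(\Delta)$ and $\pi_c=\pi(\Delta,-k)\otimes\det^k$. Put
\[
\Pi=\pi(\Delta,k),\qquad V=D_{\dR}(\Delta),\qquad K=\pi_{\alg}\otimes_E V.
\]
We use the following facts.
\begin{itemize}
\item[(A)] As a representation of $B$, $\pi(\Delta,i)$ is the twist of $\pi(\Delta)$ by $\smat{a&b\\0&d}\mapsto a^i$ \cite[Thm.~0.8 (iii)]{Colm}.
\item[(B)] $\pi(\Delta,1)[u_+]$ is a subrepresentation isomorphic to $\pi_\infty^{\oplus2}$ \cite[Lemme~3.24, Thm.~3.31]{Colm}.
\item[(C)] $u_+$ is surjective on $\pi(\Delta)$. Dually, it is injective with closed image on $\pi(\Delta)^\vee$ (\cite[Prop.~2.20]{Colm}, \cite[Cor.~9.3]{DLB}; see also Remark~\ref{remBol}).
\item[(D)] There is an exact sequence
\begin{equation}\label{univ}
0\lra K\lra \Pi\lra \pi_c\lra 0,
\end{equation}
and $\pi(D)\cong\Pi/(\pi_{\alg}\otimes_E\cL(D))$ for every $D$ \cite[Thm.~0.6 (iii)]{Colm}.
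\end{itemize}

\begin{theorem}\label{thmUniv}
Let $A=W\otimes_E\sigma$, where $W$ is an irreducible algebraic representation and $\sigma$ is an admissible smooth representation of $G$. Then push-out of \eqref{univ} is an isomorphism
\[
\Hom_G(K,A)\xrightarrow{\ \sim\ }\Ext^1_G(\pi_c,A).
\]
\end{theorem}

For $\lambda\in V^\vee$, let $\pi_\lambda$ be the push-out of \eqref{univ} along $1\otimes\lambda\colon K\ra\pi_{\alg}$.

\begin{corollary}\label{corExt}
(i) The map $\lambda\mapsto[\pi_\lambda]$ is an isomorphism $V^\vee\cong\Ext^1_G(\pi_c,\pi_{\alg})$. This space has dimension $2$, every non-split extension is isomorphic to some $\pi(D)$, and Theorem~\ref{thmIntro} holds.

(ii) If $\sigma$ is irreducible, then $\Ext^1_G(\pi_c,W\otimes_E\sigma)$ vanishes unless $W\otimes_E\sigma\cong\pi_{\alg}$.
\end{corollary}

For generic $\sigma$, part (ii) is \cite[Cor.~2.6]{Ding}.

We turn to the functorial form. Let $\cR^+\subset\cR^r\subset\cR$ be the rings of analytic functions on $|X|<1$ and on $p^{-1/r}\leq|X|<1$, and let $t=\log(1+X)$. We identify $\Gamma$ with $\smat{\Z_p^\times&0\\0&1}$. Generalized $(\varphi,\Gamma)$-modules over $\cR$, which may have $t$-torsion, form an abelian category. Its objects, morphisms and exact sequences descend to $\cR^r$ for large $r$, and the model $N_r$ of an object $N$ is then a finite direct sum of $\cR^r$-modules of the form $\cR^r$ or $\cR^r/t^s$ \cite[\S~2.2]{BD}. We enlarge $r$ freely.

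For an admissible representation $\pi$, the Fr\'echet space $\pi^\vee$ is an $\cR^+$-module on which $1+X$ acts as $\nu=\smat{1&1\\0&1}$. It also carries the action of $\Gamma$ and the operator $\psi=\smat{1/p&0\\0&1}$. The functor of \cite[\S~2.3]{BD} is
\[
F(\pi)(N)=\varinjlim_r\,\{\text{continuous $\cR^+$-linear maps $\pi^\vee\ra N_r$ commuting with $\psi$ and $\Gamma$}\}.
\]
We call $j\in F(\pi)(U)$ \emph{universal} if, for all $N$, each $f\in F(\pi)(N)$ equals $g\circ j$ for a unique morphism $g\colon U\ra N$. Thus $U$ represents $F(\pi)$ exactly when such a $j$ exists. We need two more facts, in which a check denotes the Cartier dual.
\begin{itemize}
\item[(E)] For $N=\Delta$ or $N=D$, Colmez's map $\mathrm{Res}_{\Z_p}$ gives an element $\iota_N\in F(\pi(N))(\check N)$ whose image generates $\check N_r$ over $\cR^r$. See \cite[\S~2.1]{Colm} and \cite[proof of Thm.~5.4.2, Step 1]{BD}. (After a twist and an extension of scalars, $N$ is \'etale. The image of the dual of the associated Banach representation is then Colmez's module $\check N^\natural$, which already contains a basis.)
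\item[(F)] $F(\pi_{\alg})$ is represented by $T=t^{1-k}\cR/t\cR\cong\cR(x^{1-k})/t^k$ \cite[Thm.~3.3.1]{BD}.
\end{itemize}

\begin{theorem}\label{thmF}
(i) For $i\in\Z$, the functor $F(\pi(\Delta,i))$ is represented by $t^{-i}\check\Delta$. The functor $F(\pi_c)$ is represented by $\check\Delta$.

(ii) For every extension $\pi$ of $\pi_c$ by $\pi_{\alg}$, the functor $F(\pi)$ is represented by some $N(\pi)$, and the induced sequence $0\ra\check\Delta\ra N(\pi)\ra T\ra0$ is exact. The map
\[
\cE\colon\Ext^1_G(\pi_c,\pi_{\alg})\lra\Ext^1_{(\varphi,\Gamma)}(T,\check\Delta),\qquad[\pi]\longmapsto[N(\pi)],
\]
is $E$-linear and bijective, and $N(\pi(D))\cong\check D$ for every $D$.
\end{theorem}

The map $\cE$ is that of \cite[Cor.~2.4]{Ding}. It involves a choice of universal elements for $\pi_c$ and $\pi_{\alg}$, and another choice composes it with an automorphism of its target. Corollary~\ref{corExt} (i) and Theorem~\ref{thmF} together contain \cite[Thm.~2.1, Thm.~2.5]{Ding}.

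\section{Proofs}

Here is the splitting lemma.

\begin{lemma}\label{keyL}
Let $\pi$ be an admissible locally analytic representation of $G$. Suppose that $u_+$ is surjective on $\pi$, and that $h$ acts on $\pi[u_+]$ by an integer $m\geq0$. Then $\Hom_G(\pi,A)=\Ext^1_G(\pi,A)=0$ for every $A=W\otimes_E\sigma$ as in Theorem~\ref{thmUniv}.
\end{lemma}

\begin{proof}
Let $n=\dim W$. As an $\mathfrak{sl}_2$-module, $A$ is a direct sum of copies of the irreducible module of dimension $n$. So $u_+^nA=0$ while $u_+^n\pi=\pi$, which gives $\Hom_G(\pi,A)=0$.

Let $0\ra A\ra P\xrightarrow{q}\pi\ra0$ be an extension, and put $P'=u_+^nP$. By surjectivity, $P=A+u_+^iP$ for all $i$. The cases $i=n$ and $i=1$ give
\[
P=A+P',\qquad P'=u_+^{n+1}P.
\]

\emph{The subspace $P'$ is $G$-stable.} It is stable under $u_+$. It is stable under $h$ and $u_-$ because
\[
hu_+^n=u_+^n(h+2n),\qquad u_-u_+^{n+1}=u_+^{n+1}u_--(n+1)u_+^n(h+n).
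\]
For $g\in G$, the element $u=\Ad_g(u_+)$ lies in $\mathfrak{sl}_2$ and satisfies $u^nA=0$. Hence
\[
gP'=u^nP=u^n(A+P')\subset P'.
\]

\emph{The intersection $A\cap P'$ is zero.} Otherwise this $\mathfrak{sl}_2$-submodule of $A$ contains a lowest weight vector $a$, so that $ha=(1-n)a$ and $a\notin u_+A$. Write $a=u_+v$ with $v\in P$. Then $q(v)\in\pi[u_+]$, so $(h-m)v\in A$. Therefore $u_+A$ contains
\[
u_+(h-m)v=(h-2-m)a=-(n+m+1)a,
\]
which is a contradiction.

Thus $P=A\oplus P'$, and we get a $G$-equivariant section $s\colon\pi\ra P$. It satisfies $s\circ(q\circ u_+^n)=u_+^n$. The map $q\circ u_+^n$ is a continuous surjection between spaces of compact type, hence open \cite[\S~8]{NFA}. So $s$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUniv}]
Since $\pi_\infty$ is smooth, (A), (B) and (C) show that, for every $i\in\Z$,
\begin{equation}\label{wt}
u_+\text{ is surjective on }\pi(\Delta,i),\quad\text{and}\quad h=i-1\text{ on }\pi(\Delta,i)[u_+].
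\end{equation}
Lemma~\ref{keyL} therefore applies to $\Pi$. The outer terms vanish in the exact sequence
\[
\Hom_G(\Pi,A)\lra\Hom_G(K,A)\lra\Ext^1_G(\pi_c,A)\lra\Ext^1_G(\Pi,A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corExt}]
By Schur's lemma for $\mathfrak{gl}_2$, the space $\Hom_G(\pi_{\alg},W\otimes_E\sigma)$ is $\Hom_G(\pi_\infty,\sigma)$ if $W=\Sym^{k-1}E^2$, and is zero otherwise. This gives (ii). As $\End_G(\pi_\infty)=E$, it also gives the isomorphism in (i). If $\lambda\neq0$, then $\ker\lambda=\cL(D)$ for some $D$, and $\pi_\lambda\cong\pi(D)$ by (D). Finally, a basis of $\wedge^2V$ gives an isomorphism $V\cong V^\vee$, $v\mapsto v\wedge(-)$. It is canonical up to a scalar and sends each line to its annihilator. Theorem~\ref{thmIntro} follows.
\end{proof}

The rest of this section concerns the functorial form. By (A), twisting $\iota_\Delta$ by $x^{-i}$ gives an element $j_i\in F(\pi(\Delta,i))(t^{-i}\check\Delta)$ whose image generates. Let $Q_n=\Phi_{p^n}(1+X)$, where $\Phi_{p^n}$ is the cyclotomic polynomial, of degree $d_n=(p-1)p^{n-1}$. If $d_n\geq r$, then $\cR^r/Q_n^m=\cR^+/Q_n^m$ has dimension $md_n$. The zeros of $t$ on $p^{-1/r}\leq|X|<1$ are simple, and they are the zeros of these $Q_n$. Treating $\cR^r$ and $\cR^r/t^s$ separately, we get
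\begin{equation}\label{sep}
\bigcap_{d_n\geq r,\ m\geq1}Q_n^mN_r=0.
\end{equation}

\begin{lemma}\label{countL}
Put $Y=\pi(\Delta,1)^\vee$ and $U=t^{-1}\check\Delta$, and let $f\colon Y\ra N_r$ be an element of $F(\pi(\Delta,1))(N)$. If $n$ is large enough, then for all $m\geq1$ and $y\in Y$,
\[
j_1(y)\in Q_n^mU_r\ \Longrightarrow\ f(y)\in Q_n^mN_r.
\]
\end{lemma}

\begin{proof}
Put $M=U_r\oplus N_r$ and $\gamma_n=1+p^n\in\Gamma$, and fix $n_0\geq 2$ with $d_{n_0}\geq r$. For $n\geq n_0$, the map $\varphi^{n-n_0}$ induces a $\Gamma$-equivariant isomorphism
\[
(\cR^+/Q_n)\otimes_{\cR^+/Q_{n_0}}M/Q_{n_0}\cong M/Q_n,
\]
and $\gamma_n$ acts trivially on $\cR^+/Q_n$. So the eigenvalues of $\gamma_n$ on $M/Q_n$ are its eigenvalues on the fixed finite-dimensional space $M/Q_{n_0}$. As $\gamma_n\ra1$, they are $\equiv1\bmod p^2$ for large $n$. Fix such an $n$. The same congruence holds on $M/Q_n^m$ for every $m$, since this space is filtered by quotients of the twists $t^i\otimes M/Q_n$. In particular, $1$ is the only root of unity that can be an eigenvalue of $\gamma_n$ on $M/Q_n^m$.

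Let $Z$ be the image of $(j_1,f)\colon Y\ra M/Q_n^m$. The dual $S$ of $Z/Q_nZ$ is a finite-dimensional $\Gamma$-stable subspace of $Y^\vee=\pi(\Delta,1)$, killed by $\Phi_{p^n}(\nu)$. It is fixed by $\nu^{p^n}$, hence killed by $u_+$, so $S\subset\pi_\infty^{\oplus2}$ by (B). Thus $\gamma_n$ has finite order on $S$, and by the first paragraph it acts trivially on $S$.

The Kirillov model identifies $\pi_\infty\otimes_E\overline E$ with $\mathcal C_c^\infty(\Q_p^\times,\overline E)$. Here $\smat{a&b\\0&1}$ sends $\phi(x)$ to $\eta(bx)\phi(ax)$, for an additive character $\eta$ with kernel $\Z_p$ \cite[\S~2]{JL}. A function killed by $\Phi_{p^n}(\nu)$ and fixed by $\gamma_n$ is supported on $p^{-n}\Z_p^\times$ and invariant under $1+p^n\Z_p$. Such functions form a space of dimension $d_n$. Hence $\dim Z/Q_nZ\leq2d_n$, and so
\[
\dim Z\leq2md_n=\dim U_r/Q_n^m.
\]
The projection $Z\ra U_r/Q_n^m$ is surjective, because $j_1(Y)$ generates $U_r$. It is therefore injective, as claimed.
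\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
(1) \emph{The elements $j_i$ are universal.} By twisting, we may take $i=1$ and use the notation of Lemma~\ref{countL}. Given $f$, enlarge $r$ so that the lemma holds whenever $d_n\geq r$. Suppose $\sum a_lj_1(y_l)=0$ with $a_l\in\cR^r$. Each $a_l$ is congruent modulo $Q_n^m$ to an element of $\cR^+$, so the lemma gives $\sum a_lf(y_l)\in Q_n^mN_r$. By \eqref{sep}, $\sum a_lf(y_l)=0$. Hence there is a unique $\cR$-linear map $g\colon U\ra N$ with $f=g\circ j_1$, and by uniqueness it commutes with $\Gamma$.

Let $g'\colon U\ra N$ be the $\cR$-linear map with $g'\varphi=\varphi g$. Applying the identity $z=\sum_{l=0}^{p-1}(1+X)^l\varphi\psi((1+X)^{-l}z)$ to $z=j_1(y)$ and to $z=f(y)$ gives $g'\circ j_1=f$. So $g'=g$, and $g$ commutes with $\varphi$.

\smallskip
(2) \emph{The counterpart of \eqref{univ}.} From now on put $U=t^{-k}\check\Delta$ and $j=j_k\colon\Pi^\vee\ra U$. By \eqref{wt}, $h$ acts by $k-1$ on $\Pi[u_+]$ and by $-k-1$ on $\pi_c[u_+]$, so $\Pi[u_+]\subset K$. Since $K[u_+^i]\subset u_+K$ for $i<k$, induction gives $\Pi[u_+^k]=K$. Thus $u_+^k$ induces a topological isomorphism $\Pi/K\cong\Pi$. Dually, $t^k$ maps $\Pi^\vee$ isomorphically onto $\pi_c^\vee\subset\Pi^\vee$. The restriction $j_c\colon\pi_c^\vee\ra t^kU=\check\Delta$ of $j$ is therefore the twist of $j$ by $x^k$, and is universal. This proves (i).

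Let $\alpha\in F(\pi_{\alg})(T)$ be universal, as in (F). The map $K^\vee\ra U/\check\Delta$ induced by $j$ factors through $\alpha\otimes1$, and so defines a morphism $T\otimes_EV^\vee\ra U/\check\Delta$. This morphism is surjective, as the image of $j$ generates $U$. It is then bijective, as both sides are free of rank $2$ over $\cR/t^k$. We obtain an exact sequence
\begin{equation}\label{univ2}
0\lra\check\Delta\lra U\lra T\otimes_EV^\vee\lra0.
\end{equation}
For $\lambda\in V^\vee$, let $U_\lambda$ be its pull-back along $T\ra T\otimes_EV^\vee$, $\tau\mapsto\tau\otimes\lambda$. Since $\pi_\lambda^\vee$ is the corresponding pull-back of $\Pi^\vee$, the pair $(j,\alpha)$ defines an element $\beta\in F(\pi_\lambda)(U_\lambda)$ and a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\pi_c^\vee@>>>\pi_\lambda^\vee@>>>\pi_{\alg}^\vee@>>>0\\
@.@V{j_c}VV@V{\beta}VV@V{\alpha}VV@.\\
0@>>>\check\Delta@>>>U_\lambda@>>>T@>>>0.
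\end{CD}
\]

(3) \emph{The element $\beta$ is universal.} This is a diagram chase using the universality of $j_c$ and $\alpha$. A morphism $g$ with $g\circ\beta=0$ vanishes on $\check\Delta$ and then on $T$, so it is zero. For existence, let $f\in F(\pi_\lambda)(N)$, write $f|_{\pi_c^\vee}=g_0\circ j_c$, and let $C$ be the quotient of $U_\lambda\oplus N$ by the graph of $g_0\colon\check\Delta\ra N$. The map $(\beta,f)\colon\pi_\lambda^\vee\ra C$ kills $\pi_c^\vee$, so it comes from a morphism $s\colon T\ra C$. By uniqueness, $s$ is a section of $C\ra T$. The preimage of $s(T)$ in $U_\lambda\oplus N$ is an extension of $T$ by the graph of $g_0$, so it projects isomorphically onto $U_\lambda$. It is thus the graph of a morphism $g\colon U_\lambda\ra N$. It contains the image of $(\beta,f)$, so $f=g\circ\beta$.

\smallskip
(4) \emph{Conclusion.} By Corollary~\ref{corExt} (i), every extension class is $[\pi_\lambda]$ for a unique $\lambda$. So $\cE$ is defined, and it is the composite
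\[
\Ext^1_G(\pi_c,\pi_{\alg})\cong V^\vee=\Hom_{(\varphi,\Gamma)}(T,T\otimes_EV^\vee)\xrightarrow{\ \delta\ }\Ext^1_{(\varphi,\Gamma)}(T,\check\Delta),
\]
where $\delta$ is the connecting map of \eqref{univ2}. Here we use $\End_{(\varphi,\Gamma)}(T)=(\cR/t^k)^{\varphi=1,\Gamma}=E$. This holds because each factor of $\cR^r/t^k=\prod_{d_n\geq r}(E\otimes\Q_p(\mu_{p^n}))[t]/t^k$ has $\Gamma$-invariants $E$, and $\varphi$ shifts the factors.

The map $\delta$ is injective because $U$ has no torsion. It is surjective because, for any extension $N$ of $T$ by $\check\Delta$, we have $t^kN\subset\check\Delta$, and $z\mapsto t^{-k}(t^kz)$ is a morphism $N\ra U$ that is the identity on $\check\Delta$. Hence $\cE$ is a linear bijection.

Finally, if $\ker\lambda=\cL(D)$, then $U_\lambda\subset U$ is free of rank $2$. By (3) and (E), $\iota_D$ induces a surjection $U_\lambda\ra\check D$, which must be an isomorphism.
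\end{proof}

\begin{remark}\label{remBol}
For simplicity, \cite{DLB} assumes that the central character is trivial. We recall why (C) does not depend on this assumption. The argument is a form of Bol's lemma and is not new; compare \cite{Colm} and \cite[\S~1.2]{DLB}.

The map $\iota_\Delta$ is injective \cite[Prop.~2.20]{Colm}, so $u_+$ has dense image on $\pi(\Delta)$. By \cite[Thm.~0.8]{Colm}, there is a continuous operator $\partial$ on $\pi(\Delta)$ such that $\pi(\Delta,i)$ is the same space with $g=\smat{a&b\\c&d}$ acting as $(a-c\partial)^ig$. This replaces $h$ and $u_-$ by $h+i$ and $u_--i\partial$. The central element $(h\pm1)^2+4u_\mp u_\pm$ acts on $\pi(D)$ by $k^2$ \cite{Dos}. As $k$ is arbitrary, it acts on $\pi(\Delta,i)$ by $i^2$ for all $i<0$. Comparing coefficients in $i$, and using density, we get $h=u_+\partial+\partial u_+$ and $u_-=-\partial u_+\partial$ on $\pi(\Delta)$. Hence
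\[
\det(g)\Ad_g(u_+)=a^2u_+-ach-c^2u_-=(a-c\partial)u_+(a-c\partial).
\]
This says that $u_+\colon\pi(\Delta,1)\ra\pi(\Delta,-1)\otimes\det$ is $G$-equivariant. A morphism of admissible representations has closed image \cite[\S~6]{ST}, so $u_+$ is surjective.
\end{remark}

\end{document}
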